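\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem*{theorem*}{Theorem (Informal)}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rip}{RIP}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
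\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bPhi}{\bm{\Phi}}
\newcommand{\bPsi}{\bm{\Psi}}
\newcommand{\btau}{\bm{\tau}}
\newcommand{\bzeta}{\bm{\zeta}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}

\title{A Short Proof of Robust Instance Optimality\\ in Phase-Only Compressed Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In phase-only compressed sensing (PO-CS), a unit vector is observed through the phases of complex linear measurements. Chen, Ng and Scarlett showed that, from $O(s\log(en/s))$ complex Gaussian phases, linearization followed by basis pursuit is instance optimal over the whole sphere and robust to dense noise and sparse corruption. Their proof establishes the restricted isometry property (RIP) for an infinite family of signal-dependent matrices. We give a short, self-contained proof of the full theorem that avoids this step. We use instead the $(\ell_1,\ell_2)$-RIP of the original matrix over \emph{complex} vectors. This property is unchanged when the rows are multiplied by phases, and an elementary bound on the perimeter of an ellipse turns it into a lower bound for all the linearized matrices at once. Probability enters only through Gaussian concentration and one standard net. An appendix gives a separate short proof of their general RIP theorem, under a weaker condition on the sample size.
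\end{abstract}

\section{Introduction}
A basic result of compressed sensing states that, if a real matrix satisfies the restricted isometry property (RIP) over $2s$-sparse vectors with small distortion, then $\ell_1$ minimization recovers every $\bx\in\R^n$ from its linear measurements with error $O(\sigma_s(\bx)/\sqrt s+\varepsilon)$ \cite{CRT,CZ}. Here $\varepsilon$ bounds the noise, and $\sigma_s(\bx)$ is the $\ell_1$ distance from $\bx$ to the set of $s$-sparse vectors. Such a guarantee is called \emph{robust} and \emph{instance optimal}.

This paper concerns the corresponding guarantee in phase-only compressed sensing (PO-CS), where a signal $\bx$ in the unit sphere $\Sph\subset\R^n$ is observed through
\[
\bz=\sign(\bPhi\bx),\qquad \bPhi\in\CC^{m\times n}.
\]
The function $\sign(a)=a/|a|$, with $\sign(0)=1$, acts entrywise. Jacques and Feuillen \cite{JF} turned this into a linear problem. Let $\kappa=\sqrt{\pi/2}$, and for $\bw\in\CC^m$ define
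\begin{equation}\label{eq:A}
\bA_{\bw}=\begin{bmatrix}\frac{1}{\kappa m}\Re(\bw^*\bPhi)\\[2pt] \frac{1}{\sqrt m}\Im(\diag(\overline{\bw})\bPhi)\end{bmatrix}\in\R^{(m+1)\times n}.
\end{equation}
Since $\overline{z_i}(\bPhi\bx)_i=|(\bPhi\bx)_i|$, we have
\begin{equation}\label{eq:lambda}
\bA_{\bz}\bx=\lambda_{\bx}\be_1,\qquad\text{where }\lambda_{\bx}=\frac{\|\bPhi\bx\|_1}{\kappa m}.
\end{equation}
Given a possibly perturbed version $\breve{\bz}$ of $\bz$, one therefore computes
\begin{equation}\label{eq:bp}
\hat{\bx}\in\arg\min\big\{\|\bu\|_1:\ \bu\in\R^n,\ \|\bA_{\breve{\bz}}\bu-\be_1\|_2\le\varepsilon\big\},\qquad \bx^\sharp=\frac{\hat{\bx}}{\|\hat{\bx}\|_2}.
\end{equation}
Any minimizer may be used. If the program is infeasible or $\hat{\bx}=0$, we let $\bx^\sharp$ be an arbitrary unit vector; this will happen only when the claimed error bound is trivial.

For complex Gaussian $\bPhi$, the RIP of $\bA_{\sign(\bPhi\bx)}$ was proved for one fixed signal in \cite{JF}, and for all sparse signals simultaneously by Chen and Ng \cite{CN}. Chen, Ng and Scarlett \cite{CNS} extended it to approximately sparse signals and combined it with an analysis of noise and corruption. Their main result \cite[Thm.~4.1]{CNS} is the following.

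\begin{theorem*}
Let $m\ge Cs\log(en/s)$. Before and after the phases are taken, allow entrywise noise of size $\tau_0$ and corruption of a $\zeta_0$-fraction of the measurements. If $\varepsilon$ is a large constant multiple of
\begin{equation}\label{eq:eps0}
\varepsilon_0:=\tau_0+\bigg(\sqrt{\zeta_0\log(e/\zeta_0)}+\sqrt{\frac{s\log(en/s)}{m}}\bigg)\ind(\zeta_0>0),
\end{equation}
then with high probability $\|\bx^\sharp-\bx\|_2\le 10\sigma_s(\bx)/\sqrt s+15\varepsilon$ for all $\bx\in\Sph$.
\end{theorem*}

The difficulty is that $\bA_{\breve{\bz}}$ depends discontinuously on $\bx$. The proof in \cite{CNS} covers the signal set and tracks the measurements whose phases are unstable, separately for the first row and for the remaining rows. A further covering argument handles noise that precedes the phase map. To our knowledge, no other proof has appeared. Among later works, \cite{CLM} locates the phase transition for a fixed signal, and \cite{CM} proves instance optimality of hard thresholding for phaseless, one-bit and ReLU measurements.

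Our contribution is a proof of this theorem that never compares the phases of two different signals. It rests on a deterministic fact.

\begin{theorem*}
Suppose that $\frac{1}{\kappa m}\|\bPhi\bv\|_1\approx\|\bv\|_2$ for all approximately sparse complex vectors $\bv$. Let $\bw$ be any vector of phases such that $\bA_{\bw}\bx\approx\be_1$ for some approximately sparse $\bx\in\Sph$. Then $\|\bA_{\bw}\bh\|_2\ge\frac17$ for all approximately sparse $\bh\in\Sph$.
\end{theorem*}

The idea is as follows. The hypothesis on $\bPhi$, known as the $(\ell_1,\ell_2)$-RIP, passes to $\bPsi=\frac{1}{\kappa m}\diag(\overline{\bw})\bPhi$ for every vector of phases $\bw$. Suppose that $\ba=\bPsi\bx$ and $\bb=\bPsi\bp$ were both real for two orthonormal sparse vectors $\bx,\bp\in\R^n$. Then
\begin{equation}\label{eq:idea}
\sqrt2\approx\|\bPsi(\bx+\bi\bp)\|_1=\sum_{i=1}^m\sqrt{a_i^2+b_i^2}=\frac14\int_0^{2\pi}\|\bPsi(\bx\cos\theta+\bp\sin\theta)\|_1\,d\theta\approx\frac\pi2,
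\end{equation}
which is false. So $\Im(\bPsi)$ cannot vanish on both vectors. Section~\ref{sec:main} makes this quantitative, and Table~\ref{tab} lists what is saved.

\begin{table}[ht]
\centering\small
\begin{tabular}{|p{3.5cm}|p{6.2cm}|p{4.9cm}|}
\hline
Task & Proof in \cite{CNS} & This proof\\\hline
Uniformity in $\bx$ & Two covering arguments with exceptional index sets & Invariance under row phases, and Lemma~\ref{lem:ellipse}\\\hline
Lower bound on $\bA_{\breve{\bz}}$ under pre-sign noise & Uniform count of small measurements, by a third covering argument & No count is needed, since noisy phases are still phases\\\hline
Analysis of (\ref{eq:bp}) & The RIP theorem of \cite{CZ} & The cone inequality (\ref{eq:cone})\\\hline
Probabilistic tools & Talagrand's comparison, matrix deviation, Sudakov, uniform order statistics & Gaussian concentration and one net of sparse vectors\\\hline
\end{tabular}
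\caption{Ingredients of the two proofs of the recovery theorem.}\label{tab}
\end{table}

The closest precedent for our approach is the work of Feuillen, Davies, Vandendorpe and Jacques \cite{FDVJ}, which follows Foucart's treatment of one-bit sensing \cite{Fou}. They proved the complex $(\ell_1,\ell_2)$-RIP and showed that distortion $\delta$ gives error $O(\sqrt\delta)$ for projected back-projection. What appears to be new here is that a fixed small distortion already gives exact and instance optimal recovery. The ratio of the two ends of (\ref{eq:idea}) is that of the first absolute moments of standard real and complex Gaussians, which also separates the real and complex little Grothendieck inequalities \cite{Pis}. Testing stability on orthogonal pairs is familiar in phase retrieval \cite{FOPT}. From \cite{CNS} we keep two elementary observations, both reproved below: signals far from sparse may be ignored, and (\ref{eq:sign}) controls the residual caused by pre-sign noise.

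The general RIP theorem \cite[Thm.~3.1]{CNS} is not needed for our proof, but it has other uses, so we give a short proof of it as well. We do not revisit the fixed-signal results of \cite{CNS}, including the lower bounds and the extended decoder.

{\bf Organization.} Section~\ref{sec:pre} collects standard facts. Section~\ref{sec:main} contains the deterministic argument, and Section~\ref{sec:final} deduces the recovery theorem. Section~\ref{sec:con} concludes. Appendix~\ref{app} treats the general RIP theorem.

\section{Preliminaries}\label{sec:pre}
We fix an integer $1\le s\le n$. We write $\bi$ for the imaginary unit, $\odot$ for the entrywise product, and $\bu_I$ for the restriction of $\bu$ to an index set $I$. The letters $C,c,C_j$ denote positive absolute constants. A vector or matrix is \emph{complex Gaussian} if the real and imaginary parts of its entries are independent $\calN(0,1)$ variables. For such an entry $g$, we have $\mathbb{P}(|g|^2>u)=e^{-u/2}$ for $u\ge0$, and $\E|g|=\kappa$. We use two sets of approximately sparse vectors, one real and one complex:
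\[
\calX=\{\bu\in\Sph:\|\bu\|_1\le3\sqrt s\},\qquad
\calT=\{\bv\in\CC^n:\|\bv\|_2\le1,\ \|\bv\|_1\le9\sqrt s\}.
\]
For $\bPsi\in\CC^{m\times n}$, we write $\bPsi\sim\rip_{1,2}(\delta)$ if
\[
\big|\|\bPsi\bv\|_1-\|\bv\|_2\big|\le\delta,\qquad\forall\bv\in\calT.
\]

\subsection{Linear Compressed Sensing}
Let $S$ index $s$ entries of $\bx\in\Sph$ of largest magnitude, so that $\sigma_s(\bx)=\|\bx_{S^c}\|_1$. If $\|\bx+\bh\|_1\le\|\bx\|_1$, the triangle inequality on $S$ and on $S^c$ gives $\|\bh_{S^c}\|_1\le\|\bh_S\|_1+2\sigma_s(\bx)$. This yields the cone inequality of \cite{CRT},
\begin{equation}\label{eq:cone}
\|\bh\|_1\le2\sqrt s\,\|\bh\|_2+2\sigma_s(\bx).
\end{equation}
Also, $\|\bx\|_1\le\sqrt s+\sigma_s(\bx)$, and therefore
\begin{equation}\label{eq:far}
\sigma_s(\bx)>2\sqrt s,\qquad\forall\bx\in\Sph\setminus\calX.
\end{equation}

\subsection{Concentration Bound}
We take two textbook facts as given. First, if $F$ is a $1$-Lipschitz function of a real standard Gaussian vector, then \cite[Thm.~5.6]{BLM}
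\begin{equation}\label{eq:gauss}
\mathbb{P}(|F-\E F|>t)\le2e^{-t^2/2},\qquad\forall t\ge0.
\end{equation}
Second, for $0<\gamma\le1$ the unit ball of $\R^d$ contains a $\gamma$-net with at most $(3/\gamma)^d$ points \cite[Cor.~4.2.13]{Ver}. The next lemma is the usual net argument \cite{BDDW,FDVJ} combined with the block decomposition of \cite{CRT}. It does not involve the phase map.

\begin{lem}\label{lem:net}
Let $\bPhi\in\CC^{m\times n}$ and $\bg\in\CC^m$ be complex Gaussian. Let $f\le\|\cdot\|_2$ be a seminorm on $\CC^m$, and put $\mu=\E f(\bg)$. For $0<\gamma\le\frac14$ and $t\ge0$, with probability at least $1-2e^{-t^2/2}$,
\[
\sup_{\bv\in\calT}\big|f(\bPhi\bv)-\mu\|\bv\|_2\big|\le6\gamma\mu+C_\gamma\sqrt{s\log(en/s)}+2t,
\]
where $C_\gamma$ depends only on $\gamma$.
\end{lem}
\begin{proof}
Let $k=\min\{n,\lceil81s/\gamma^2\rceil\}$. For each support of size $k$, take a $\gamma$-net of the complex unit ball on that support, and let $\calM$ be the union of these nets. We can arrange $|\calM|\le(en/k)^k(3/\gamma)^{2k}$, so that $2\sqrt{2\log|\calM|}\le C_\gamma\sqrt{s\log(en/s)}$. Put $\Delta=\sqrt{2\log|\calM|}+t$. As $\bPhi\bv$ has the law of $\|\bv\|_2\,\bg$, (\ref{eq:gauss}) and a union bound show that, with the stated probability,
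\[
\big|f(\bPhi\bv)-\mu\|\bv\|_2\big|\le\Delta,\qquad\forall\bv\in\calM.
\]
Let $M$ be the maximum of $f(\bPhi\bv)$ over $k$-sparse vectors in the unit ball. Approximating a maximizer on its own support gives $M\le\mu+\Delta+\gamma M$, and hence $M\le2(\mu+\Delta)$.

Now split $\bv\in\calT$ into blocks $\bv_0,\bv_1,\dots$ of $k$ entries in order of decreasing modulus, the last block possibly shorter. If $k<n$, then $\|\bv_j\|_2\le\|\bv_{j-1}\|_1/\sqrt k$ gives $\sum_{j\ge1}\|\bv_j\|_2\le9\sqrt{s/k}\le\gamma$. If $k=n$, this sum is empty. Let $\bv'\in\calM$ approximate $\bv_0$ on its support. Then $\bv-\bv'$ is a sum of $k$-sparse vectors whose $\ell_2$ norms add up to at most $2\gamma$. Therefore
\[
\big|f(\bPhi\bv)-\mu\|\bv\|_2\big|\le\Delta+2\gamma(M+\mu)\le6\gamma\mu+2\Delta.\qedhere
\]
\end{proof}

For $\zeta\in[0,1]$, define the seminorm $\|\bb\|_{[\zeta]}=\max_{|I|\le\zeta m}\|\bb_I\|_2$ on $\CC^m$. For $\zeta>0$ and $L=2\log(1/\zeta)$, a complex Gaussian $\bg$ satisfies
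\begin{equation}\label{eq:top}
\E\|\bg\|_{[\zeta]}^2\le\zeta mL+m\,\E(|g_1|^2-L)_+=\zeta mL+2me^{-L/2}=2\zeta m\log(e/\zeta).
\end{equation}

\begin{coro}\label{cor:event}
Let $\bPhi$ be complex Gaussian, $\tau_0\ge0$, $\zeta_0\in[0,1]$, and let $\varepsilon_0$ be as in (\ref{eq:eps0}). If $m\ge C_1s\log(en/s)$, then with probability at least $1-4e^{-cm}-2e^{-\zeta_0m\log(e/\zeta_0)}\ind(\zeta_0>0)$,
\begin{gather}
\tfrac{1}{\kappa m}\bPhi\sim\rip_{1,2}(10^{-3}),\label{eq:G1}\\
\|\bPhi\bv\|_2\le2\sqrt m\quad\text{and}\quad\|\bPhi\bv\|_{[\zeta_0]}\le C_0\varepsilon_0\sqrt m,\qquad\forall\bv\in\calT.\label{eq:G2}
\end{gather}
\end{coro}
\begin{proof}
Use Lemma~\ref{lem:net} with $\gamma=10^{-4}$, and set $C_1=(C_\gamma/\gamma)^2$. For $t=\gamma\sqrt m$ the deviation is at most $6\gamma\mu+3\gamma\sqrt m$. The choice $f=\|\cdot\|_1/\sqrt m$ has $\mu=\kappa\sqrt m$ and gives (\ref{eq:G1}). The choice $f=\|\cdot\|_2$ has $\mu\le\sqrt{2m}$ and gives the first bound in (\ref{eq:G2}). The second bound is trivial if $\zeta_0=0$. Otherwise take $f=\|\cdot\|_{[\zeta_0]}$ and $t=\sqrt{2\zeta_0m\log(e/\zeta_0)}$, noting that $\mu\le t$ by (\ref{eq:top}).
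\end{proof}

\subsection{Perturbation of Complex Phase}
For $a,b\in\CC$, the identity $|a|(\sign a-\sign b)=a-b+(|b|-|a|)\sign b$ gives
\begin{equation}\label{eq:sign}
|a|\,|\sign a-\sign b|\le2|a-b|.
\end{equation}
In the same way, for $\bx\in\Sph$ and $\bu\ne0$,
\begin{equation}\label{eq:normalize}
\Big\|\frac{\bu}{\|\bu\|_2}-\bx\Big\|_2\le2\|\bu-\bx\|_2.
\end{equation}
Finally, $\bA_{\bw}$ is additive in $\bw$. Applying Cauchy--Schwarz to its first row and using $\kappa\ge1$, we obtain
\begin{equation}\label{eq:Aupper}
\|\bA_{\bw}\bu\|_2\le\frac{\|\bw\odot\bPhi\bu\|_2}{\sqrt m},\qquad\forall\bu\in\R^n.
\end{equation}

\section{Main Results}\label{sec:main}
In this section $\bPhi\in\CC^{m\times n}$ is an arbitrary matrix. For $\bw\in\CC^m$ we put
\[
\bPsi_{\bw}=\frac{1}{\kappa m}\diag(\overline{\bw})\bPhi.
\]

\subsection{The Perimeter of an Ellipse}
We first extend the identity in (\ref{eq:idea}) to numbers that are only approximately real. The left-hand side below is a quarter of the perimeter of the ellipse $\theta\mapsto a\cos\theta+b\sin\theta$, and the first term on the right is its major semi-axis.

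\begin{lem}\label{lem:ellipse}
For all $a,b\in\CC$,
\[
\frac14\int_0^{2\pi}|a\cos\theta+b\sin\theta|\,d\theta\le\frac{|a+\bi b|+|a-\bi b|}{2}+\Big(\frac\pi2-1\Big)\big(|\Im a|+|\Im b|\big).
\]
\end{lem}
\begin{proof}
Let $P=(a-\bi b)/2$ and $Q=(a+\bi b)/2$, so that $a\cos\theta+b\sin\theta=Pe^{\bi\theta}+Qe^{-\bi\theta}$. Replacing $b$ by $-b$ swaps $P$ and $Q$ and changes neither side of the claim, so we may assume $d:=|P|-|Q|\ge0$. Writing $P=(d+|Q|)\sign P$, we find that, for some $\theta_0$ independent of $\theta$,
\[
|Pe^{\bi\theta}+Qe^{-\bi\theta}|\le d+|Q|\,\big|e^{\bi\theta}\sign P+e^{-\bi\theta}\sign Q\big|=d+2|Q|\,|\cos(\theta+\theta_0)|.
\]
The left-hand side of the claim is thus at most $\frac\pi2d+2|Q|=|P|+|Q|+(\frac\pi2-1)d$. It remains to note that $d\le|P-\overline Q|=|\Im b+\bi\,\Im a|$.
\end{proof}

\subsection{A Lower Bound for the New Sensing Matrices}
\begin{theorem}[Lower bound for $\bA_{\bw}$]\label{thm:lower}
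Let $\delta=\frac1{500}$. Suppose that $\bPsi_{\bw}\sim\rip_{1,2}(\delta)$ and that $\|\bA_{\bw}\bx-\be_1\|_2\le\delta$ for some $\bx\in\calX$. Then
\[
\|\bA_{\bw}\bh\|_2\ge\frac17,\qquad\forall\bh\in\calX.
\]
\end{theorem}
\begin{proof}
Abbreviate $\bPsi=\bPsi_{\bw}$. For $\bu\in\R^n$, let $\ell(\bu)$ be the first entry of $\bA_{\bw}\bu$, and let $\bB\bu$ be the vector of its other $m$ entries. By (\ref{eq:A}), $\ell(\bu)=\sum_i\Re(\bPsi\bu)_i$ and $\bB\bu=\kappa\sqrt m\,\Im(\bPsi\bu)$. Hence
\begin{equation}\label{eq:rows}
|\ell(\bu)|\le\|\bPsi\bu\|_1,\qquad\|\Im(\bPsi\bu)\|_1\le\kappa^{-1}\|\bB\bu\|_2.
\end{equation}
By assumption, $|\ell(\bx)-1|\le\delta$ and $\|\bB\bx\|_2\le\delta$. Write $\bh=\beta\bx+\bp$ with $\bp\perp\bx$, and let $\rho=\|\bp\|_2$. Then $\beta^2+\rho^2=1$, $\|\bp\|_1\le6\sqrt s$, and $\|\bB\bp\|_2\le\|\bB\bh\|_2+\delta$.

{\bf Bounding $\rho$:} The vectors $\rho\bx\cos\theta+\bp\sin\theta$ have $\ell_2$ norm $\rho$, and the two vectors $\frac12(\rho\bx\pm\bi\bp)$ have $\ell_2$ norm $\rho/\sqrt2$. All of them lie in $\calT$. Apply Lemma~\ref{lem:ellipse} with $a=\rho(\bPsi\bx)_i$ and $b=(\bPsi\bp)_i$, and sum over $i$. By $\bPsi\sim\rip_{1,2}(\delta)$ and (\ref{eq:rows}),
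\[
\frac\pi2(\rho-\delta)\le\sqrt2\,\rho+2\delta+\frac{\pi/2-1}{\kappa}\big(\|\bB\bh\|_2+2\delta\big).
\]
Since $\frac\pi2-\sqrt2>0.156$, $\frac{\pi/2-1}{\kappa}<0.456$ and $\frac\pi2+2<3.6$, this gives
\[
\rho\le3\|\bB\bh\|_2+29\delta.
\]

{\bf Bounding $\beta$:} We have $\beta\ell(\bx)=\ell(\bh)-\ell(\bp)$, and $|\ell(\bp)|\le\|\bPsi\bp\|_1\le\rho+\delta$ because $\bp\in\calT$. Thus $|\beta|\le|\ell(\bh)|+\rho+2\delta$.

Combining the two bounds and using Cauchy--Schwarz,
\[
1\le|\beta|+\rho\le|\ell(\bh)|+6\|\bB\bh\|_2+60\delta\le\sqrt{37}\,\|\bA_{\bw}\bh\|_2+0.12.
\]
The claim follows from $0.88/\sqrt{37}>1/7$.
\end{proof}

\subsection{Instance Optimality}
\begin{coro}[Deterministic error bound]\label{cor:det}
Let $\bx\in\calX$, $\breve{\bz}\in\CC^m$ and $0\le\varepsilon<1$. Suppose that, for some real $\lambda$,
\begin{equation}\label{eq:cond}
|\lambda-1|\le10^{-3},\qquad\bPsi_{\breve{\bz}}\sim\rip_{1,2}\big(\tfrac1{500}\big),\qquad\|\bA_{\breve{\bz}}\bx-\lambda\be_1\|_2\le10^{-3}\varepsilon.
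\end{equation}
Then (\ref{eq:bp}) has a minimizer, every minimizer is nonzero, and
\begin{equation}\label{eq:error}
\|\bx^\sharp-\bx\|_2\le\max\Big\{\frac{4\sigma_s(\bx)}{\sqrt s},\ 15\varepsilon\Big\}.
\end{equation}
\end{coro}
\begin{proof}
The feasible set of (\ref{eq:bp}) is closed, contains $\bx/\lambda$, and does not contain $0$. So a minimizer $\hat{\bx}$ exists and is nonzero. The vector $\bh=\lambda\hat{\bx}-\bx$ satisfies $\|\bx+\bh\|_1\le\|\bx\|_1$ and
\[
\|\bA_{\breve{\bz}}\bh\|_2\le\lambda\|\bA_{\breve{\bz}}\hat{\bx}-\be_1\|_2+\|\bA_{\breve{\bz}}\bx-\lambda\be_1\|_2\le1.002\,\varepsilon.
\]
By (\ref{eq:normalize}), $\|\bx^\sharp-\bx\|_2\le2\|\bh\|_2$, so we are done if $\|\bh\|_2\le2\sigma_s(\bx)/\sqrt s$. Otherwise (\ref{eq:cone}) shows that $\bh/\|\bh\|_2\in\calX$. As $\|\bA_{\breve{\bz}}\bx-\be_1\|_2\le\frac1{500}$, Theorem~\ref{thm:lower} gives $2\|\bh\|_2\le14\|\bA_{\breve{\bz}}\bh\|_2\le15\varepsilon$.
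\end{proof}

\begin{rem}[The noiseless case]\label{rem:noiseless}
Let $\breve{\bz}=\bz$ and $\varepsilon=0$. Since $\|\bPsi_{\bz}\bv\|_1=\frac1{\kappa m}\|\bPhi\bv\|_1$, (\ref{eq:lambda}) and (\ref{eq:G1}) imply (\ref{eq:cond}) with $\lambda=\lambda_{\bx}$ for every $\bx\in\calX$. In view of (\ref{eq:far}), any matrix satisfying (\ref{eq:G1}), Gaussian or not, achieves $\|\bx^\sharp-\bx\|_2\le4\sigma_s(\bx)/\sqrt s$ on all of $\Sph$.
\end{rem}

\section{Robust Instance Optimality}\label{sec:final}
We now consider the full observation model of \cite{CNS},
\begin{equation}\label{eq:model}
\begin{gathered}
\breve{\bz}=\sign(\bPhi\bx+\btau_{(1)}+\bzeta_{(1)})+\btau_{(2)}+\bzeta_{(2)},\\
\|\btau_{(j)}\|_\infty\le\tau_0,\quad\|\bzeta_{(j)}\|_0\le\zeta_0m\quad(j=1,2),\qquad\|\bzeta_{(2)}\|_\infty\le2,
\end{gathered}
\end{equation}
where $\|\cdot\|_0$ counts nonzero entries. The four perturbations lie in $\CC^m$ and may be chosen with knowledge of $\bPhi$ and $\bx$.

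\begin{theorem}[Recovery over the whole sphere]\label{thm:final}
There are absolute constants $C_1,C_2,c>0$ with the following property. Let $\bPhi$ be complex Gaussian with $m\ge C_1s\log(en/s)$, let $\tau_0\ge0$ and $\zeta_0\in[0,1]$, and define $\varepsilon_0$ by (\ref{eq:eps0}). With probability at least
\[
1-4e^{-cm}-2e^{-\zeta_0m\log(e/\zeta_0)}\ind(\zeta_0>0),
\]
the estimator (\ref{eq:bp}) satisfies
\[
\|\bx^\sharp-\bx\|_2\le\max\Big\{\frac{4\sigma_s(\bx)}{\sqrt s},\ 15\varepsilon\Big\}\le\frac{10\sigma_s(\bx)}{\sqrt s}+15\varepsilon
\]
simultaneously for all $\bx\in\Sph$, all $\breve{\bz}$ of the form (\ref{eq:model}), and all $\varepsilon\ge C_2\varepsilon_0$.
\end{theorem}

This contains \cite[Thm.~4.1]{CNS}, where $\tau_0,\zeta_0$ are small and $\varepsilon$ is obtained by multiplying each of the three terms of $\varepsilon_0$ by a large constant. The case $\tau_0=\zeta_0=\varepsilon=0$ gives \cite[Thm.~3.2]{CNS}.

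\begin{proof}
We work on the event of Corollary~\ref{cor:event} and set $C_2=4000(1+C_0)$. Since $\|\bx^\sharp-\bx\|_2\le2$ always, we may assume that $\varepsilon<1$ and, by (\ref{eq:far}), that $\bx\in\calX$. Then
\begin{equation}\label{eq:small}
4(1+C_0)\varepsilon_0\le10^{-3}\varepsilon\le10^{-3}.
\end{equation}
It suffices to verify (\ref{eq:cond}) with $\lambda=\lambda_{\bx}$. The first condition follows from (\ref{eq:G1}), as $\calX\subset\calT$. Let $I_j$ be the support of $\bzeta_{(j)}$.

{\bf Establishing the second condition:} The first term of $\breve{\bz}$ has entries of modulus one, whatever $\btau_{(1)}$ and $\bzeta_{(1)}$ are. Hence $\big||\breve z_i|-1\big|\le\tau_0+2\cdot\ind(i\in I_2)$. By Cauchy--Schwarz and (\ref{eq:G2}), for $\bv\in\calT$,
\[
\Big|\|\bPsi_{\breve{\bz}}\bv\|_1-\frac{\|\bPhi\bv\|_1}{\kappa m}\Big|\le\frac{(\tau_0+2\sqrt{\zeta_0})\sqrt m\,\|\bPhi\bv\|_2}{\kappa m}\le4\varepsilon_0\le10^{-3}.
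\]
Together with (\ref{eq:G1}), this gives $\bPsi_{\breve{\bz}}\sim\rip_{1,2}(\frac1{500})$.

{\bf Establishing the third condition:} Let $\ba=\bPhi\bx$ and $\bz=\sign(\ba)$. Using (\ref{eq:sign}) for $i\notin I_1$, and the fact that two phases differ by at most $2$ for $i\in I_1$, we get
\[
|\breve z_i-z_i|\,|a_i|\le2\tau_0+\tau_0|a_i|+2|a_i|\big(\ind(i\in I_1)+\ind(i\in I_2)\big).
\]
Thus (\ref{eq:lambda}), (\ref{eq:Aupper}) and (\ref{eq:G2}) yield
\[
\|\bA_{\breve{\bz}}\bx-\lambda_{\bx}\be_1\|_2=\|\bA_{\breve{\bz}-\bz}\bx\|_2\le2\tau_0+\frac{\tau_0\|\ba\|_2+4\|\ba\|_{[\zeta_0]}}{\sqrt m}\le4(1+C_0)\varepsilon_0.
\]
By (\ref{eq:small}) this is at most $10^{-3}\varepsilon$, and Corollary~\ref{cor:det} completes the proof.
\end{proof}

\section{Conclusion}\label{sec:con}
Robust instance optimality in PO-CS follows from the three norm estimates (\ref{eq:G1})--(\ref{eq:G2}) for the original sensing matrix. Although the signals are real, testing the first estimate on complex vectors controls all the linearized matrices together. Two questions suggest themselves.
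\begin{itemize}
\item {\it Other designs.} By Remark~\ref{rem:noiseless}, noiseless recovery needs only (\ref{eq:G1}). Which structured random matrices satisfy it with few rows?
\item {\it The admissible distortion.} We did not optimize the constants, and our $C_1$ is very large. What is the largest distortion in the complex $(\ell_1,\ell_2)$-RIP that still forces exact recovery?
\end{itemize}

\begin{thebibliography}{99}
\bibitem{BDDW} R.~Baraniuk, M.~Davenport, R.~DeVore and M.~Wakin. A simple proof of the restricted isometry property for random matrices. \emph{Constr. Approx.}, 28:253--263, 2008.
\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{CZ} T.~T.~Cai and A.~Zhang. Sparse representation of a polytope and recovery of sparse signals and low-rank matrices. \emph{IEEE Trans. Inf. Theory}, 60:122--132, 2014.
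\bibitem{CRT} E.~J.~Cand\`es, J.~Romberg and T.~Tao. Stable signal recovery from incomplete and inaccurate measurements. \emph{Comm. Pure Appl. Math.}, 59:1207--1223, 2006.
\bibitem{CLM} J.~Chen, L.~Lai and A.~Maleki. Phase transitions in phase-only compressed sensing. arXiv:2501.11905, 2025.
\bibitem{CM} J.~Chen and A.~Maleki. Instance optimal sparse recovery from nonlinear observations: A unified framework. arXiv:2609.02120, 2026.
\bibitem{CN} J.~Chen and M.~K.~Ng. Uniform exact reconstruction of sparse signals and low-rank matrices from phase-only measurements. \emph{IEEE Trans. Inf. Theory}, 69, 2023. arXiv:2209.12824.
\bibitem{CNS} J.~Chen, M.~K.~Ng and J.~Scarlett. Robust instance optimal phase-only compressed sensing. arXiv:2408.06275, 2024. Theorem numbers refer to the revised version.
\bibitem{FDVJ} T.~Feuillen, M.~E.~Davies, L.~Vandendorpe and L.~Jacques. $(\ell_1,\ell_2)$-RIP and projected back-projection reconstruction for phase-only measurements. \emph{IEEE Signal Process. Lett.}, 27:396--400, 2020.
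\bibitem{Fou} S.~Foucart. Flavors of compressive sensing. In \emph{Approximation Theory XV: San Antonio 2016}. Springer, 2017.
\bibitem{FOPT} D.~Freeman, T.~Oikhberg, B.~Pineau and M.~A.~Taylor. Stable phase retrieval in function spaces. arXiv:2210.05114, 2022.
\bibitem{JF} L.~Jacques and T.~Feuillen. The importance of phase in complex compressive sensing. \emph{IEEE Trans. Inf. Theory}, 67:4150--4161, 2021.
\bibitem{Pis} G.~Pisier. Grothendieck's theorem, past and present. \emph{Bull. Amer. Math. Soc.}, 49:237--323, 2012.
\bibitem{Ver} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, first edition, 2018.
\end{thebibliography}

\appendix
\section{RIP over an Arbitrary Signal Set}\label{app}
Nothing in the main text depends on this appendix. For a bounded $\calV\subset\R^n$, let $\rad(\calV)=\sup_{\bv\in\calV}\|\bv\|_2$ and $\omega(\calV)=\E\sup_{\bv\in\calV}\bg^\top\bv$, where $\bg\sim\calN(0,\bI_n)$. Let $\mathscr{H}(\calK,r)$ be the logarithm of the least number of Euclidean balls of radius $r$ that cover $\calK$. Put $\calK_{(r)}=\{\bv\in\calK-\calK:\|\bv\|_2\le r\}$ and $\calU^{\mathbb S}=\calU\cap\Sph$.

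\begin{theorem}[Uniform RIP]\label{thm:rip}
Let $\calK\subset\Sph$, let $\calU\subset\R^n$ be a cone, and let $\eta>0$ be smaller than a suitable absolute constant. Put $\delta=\eta\sqrt{\log(1/\eta)}$ and $r=\eta\delta$. If $\bPhi$ is complex Gaussian and
\begin{equation}\label{eq:sample}
m\ge4\bigg(\frac{\omega^2(\calU^{\mathbb S})}{\delta^2}+\frac{\mathscr{H}(\calK,r/2)}{\delta^2}+\frac{\omega^2(\calK_{(r)})}{r^2}\bigg),
\end{equation}
then with probability at least $1-11e^{-\delta^2m/4}$,
\[
\big|\|\bA_{\sign(\bPhi\bx)}\bu\|_2^2-1\big|\le C\delta,\qquad\forall\bx\in\calK,\ \forall\bu\in\calU^{\mathbb S}.
\]
\end{theorem}

This implies \cite[Thm.~3.1]{CNS}. The condition there has the same first and third terms, the larger second term $\mathscr{H}(\calK,\eta^3)/\eta^2$, and an additional term $\omega^2(\calK_{(\eta^3)})/(\eta^8\log(1/\eta))$. As in \cite{CN,CNS}, we cover $\calK$ and count small measurements, and at each point of the net we use the description of the law of $\bA_{\bz}$ from \cite[Sec.~2]{CLM}. The simplification is to compare \emph{squared} norms and to measure the change of phases in $\ell_1$. This treats all rows together and needs no second exceptional set.

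We use the general matrix deviation inequality \cite[Thm.~11.1.5]{Ver}: if $\bG$ is a real standard Gaussian matrix and $f\le\|\cdot\|_2$ is a seminorm, then
\[
\E\sup_{\bv\in\calV}|f(\bG\bv)-\E f(\bG\bv)|\le C\,\E\sup_{\bv\in\calV}|\bg^\top\bv|\le C\big(2\omega(\calV)+\rad(\calV)\big).
\]
The supremum on the left is $\rad(\calV)$-Lipschitz in $\bG$. So by (\ref{eq:gauss}), for $t\ge1$ and with probability at least $1-2e^{-t^2/2}$,
\begin{equation}\label{eq:dev}
\sup_{\bv\in\calV}|f(\bG\bv)-\E f(\bG\bv)|=O\big(\omega(\calV)+t\rad(\calV)\big).
\end{equation}
This also applies to $\bPhi$, viewed as a real $2m\times n$ matrix.

\begin{proof}[Proof of Theorem~\ref{thm:rip}]
Let $t=\delta\sqrt m$. We may assume $t\ge1$, since the probability bound is otherwise vacuous. Choose one point of $\calK$ in each ball of a minimal cover of radius $r/2$. This gives a set $\calM$ with $|\calM|\le e^{t^2/4}$ such that each $\bx\in\calK$ has $\bx-\by\in\calK_{(r)}$ for some $\by\in\calM$.

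{\bf Bounds on the net:} Fix $\by\in\calM$, and let $\bw=\sign(\bPhi\by)$ and $\bP=\bI_n-\by\by^\top$. The matrix $\bPhi\bP$ is independent of $\bPhi\by$, and its law is unchanged when its rows are multiplied by phases. Hence, by (\ref{eq:lambda}), $\bA_{\bw}$ has the law of
\[
\lambda_{\by}\be_1\by^\top+\frac1{\sqrt m}\begin{bmatrix}\kappa^{-1}\bg^\top\\ \bG\end{bmatrix}\bP,
\]
where $\bg\in\R^n$ and $\bG\in\R^{m\times n}$ are standard Gaussian and $\lambda_{\by},\bg,\bG$ are independent. A unit vector $\bu$ has $(\by^\top\bu)^2+\|\bP\bu\|_2^2=1$, so in this representation the triangle inequality in $\R^2$ gives
\[
\big|\|\bA_{\bw}\bu\|_2-1\big|\le|\lambda_{\by}-1|+\frac{|\bg^\top\bP\bu|}{\sqrt m}+\Big|\frac{\|\bG\bP\bu\|_2}{\sqrt m}-\|\bP\bu\|_2\Big|.
\]
Apply (\ref{eq:gauss}) to the first term and (\ref{eq:dev}) to the other two. Here $\omega(\bP\calU^{\mathbb S})\le\omega(\calU^{\mathbb S})\le t$ by Jensen's inequality and (\ref{eq:sample}), and the mean length of a standard Gaussian vector in $\R^m$ is within $1$ of $\sqrt m$. The right-hand side is therefore $O(\delta)$ on all of $\calU^{\mathbb S}$, except with probability $6e^{-t^2/2}$.

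Each entry of $\bPhi\by$ has modulus at most $\eta^{2/3}$ with probability at most $\eta^{4/3}/2$. By the Chernoff bound there are at most $\eta^{4/3}m$ such entries, except with probability $e^{-\eta^{4/3}m/6}\le e^{-t^2/2}$. By a union bound, both conclusions hold for all $\by\in\calM$, except with probability $7e^{-t^2/4}$.

{\bf Two global bounds:} Let $\zeta=\lceil\eta^{5/4}m\rceil/m$. As $\eta^{5/4}m\ge t^2\ge1$, we have $\zeta\le2\eta^{5/4}$. By (\ref{eq:dev}), (\ref{eq:top}) and (\ref{eq:sample}), except with probability $4e^{-t^2/2}$,
\[
\sup_{\bv\in\calK_{(r)}}\frac{\|\bPhi\bv\|_1}{m}=O(r),\qquad\sup_{\bu\in\calU^{\mathbb S}}\frac{\|\bPhi\bu\|_{[\zeta]}^2}{m}=O\big(\zeta\log(e/\zeta)+\delta^2\big)=O(\delta).
\]

{\bf Completing the proof:} Given $\bx\in\calK$, choose $\by\in\calM$ with $\bx-\by\in\calK_{(r)}$. Put $\bz=\sign(\bPhi\bx)$, $\bw=\sign(\bPhi\by)$ and $\bd=\bz-\bw$. We use $|d_i|\le2$ where $|(\bPhi\by)_i|\le\eta^{2/3}$, and (\ref{eq:sign}) elsewhere. For small $\eta$ this gives
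\[
\|\bd\|_1\le2\eta^{4/3}m+2\eta^{-2/3}\|\bPhi(\bx-\by)\|_1=O\big(\eta^{4/3}\sqrt{\log(1/\eta)}\,m\big)\le2\zeta m.
\]
Let $\bu\in\calU^{\mathbb S}$ and $\bb=\bPhi\bu$. Subject to $\|\bd\|_\infty\le2$ and $\|\bd\|_1\le2\zeta m$, the sum $\sum_i|d_i||b_i|^2$ is largest when $|d_i|=2$ on the $\zeta m$ largest entries of $\bb$. Hence
\[
D:=\frac1m\sum_{i=1}^m|d_i|\big(1+|b_i|^2\big)\le2\zeta+\frac{2\|\bb\|_{[\zeta]}^2}{m}=O(\delta).
\]
The first entries of $\bA_{\bz}\bu$ and $\bA_{\bw}\bu$ differ by at most $D$, and the latter has modulus at most $\|\bA_{\bw}\bu\|_2\le2$. For the other entries, $\big|[\Im(\overline{z_i}b_i)]^2-[\Im(\overline{w_i}b_i)]^2\big|\le2|d_i||b_i|^2$. Therefore
\[
\big|\|\bA_{\bz}\bu\|_2^2-\|\bA_{\bw}\bu\|_2^2\big|\le D(4+D)+2D=O(\delta).
\]
Since $\|\bA_{\bw}\bu\|_2^2=1+O(\delta)$, the theorem follows.
\end{proof}

\end{document}
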